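\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\setlist[enumerate,1]{label=(\roman*)}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\act}[1]{\mathsf{#1}}

\title{Memoryless Q-Learning in Oligopoly:\\ When Collusion Must Fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent This paper proves that memoryless Q-learning with rare exploration selects Nash equilibrium in a broad class of games with any number of possibly asymmetric players. The class contains the Bertrand-style duopolies of Xu and Zhao and, barring payoff ties, every game with positive spillovers, strategic complements and a unique, strict equilibrium. The result holds with finite precision and, for generic payoffs, with real-valued Q-values. Equilibrium is reached in expected time $O(1/\eps)$, where $\eps$ is the exploration rate. It then prevails in all but a fraction $O(\eps)$ of periods, provided the learning rates lie below an explicit threshold that does not depend on discounting. The threshold is sharp for convergence of the Q-values. The result does not extend to all games in which best replies converge: we give such a game in which collusion prevails at every small learning rate.
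\end{abstract}

\newpage
{\hypersetup{linkcolor=black}\tableofcontents}
\newpage

\section{Introduction}

Learning algorithms set a growing share of prices, and in simulations they often settle above the competitive level without communicating.\footnote{See \citet{Calvano} for algorithms with memory, and \citet{BS} and \citet{BM} for memoryless algorithms.} For memoryless Q-learning, \citet[Theorem~1]{XZ} prove that such outcomes are temporary in a class of Bertrand-style games: as exploration vanishes, the Nash state is the only stochastically stable state. Their theorem has four restrictions. There are two symmetric players. The player with the higher action receives a fixed losing payoff. The equilibrium lies at the lowest action, so that a rival's experiment never hurts a player who is at equilibrium. Finally, Q-values lie on a finite grid. It is natural to ask which of these restrictions matter.

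This paper presents two results. The first relaxes all four restrictions. It applies to \emph{ladder games}, in which a higher action by a rival never hurts and high actions can be ruled out one player at a time. Barring payoff ties, these include homogeneous Bertrand competition among $n$ firms, all games with positive spillovers, strategic complements and a unique, strict equilibrium, and duopolies and symmetric oligopolies with logit demand on any price grid above cost. Q-values may lie on a grid or, for generic payoffs, be real numbers. For all learning rates and discount factors, an equilibrium is reached in expected time $O(1/\eps)$.

Whether play stays there depends on the learning rates. Let $g_i$ be player $i$'s loss from her least costly deviation from equilibrium, and let $h_i$ be the largest loss that one rival's deviation can inflict on her. If $\alpha_ih_i<g_i$ for every player at every equilibrium, the process spends all but a fraction $O(\eps)$ of periods at or near a Nash state. If the inequality is reversed for some player, the Q-values do not concentrate at that Nash state. In Bertrand-style games $h_i=0$, which explains why no condition on learning rates appears there.

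The second result concerns the statement that one would most like to have: that slow learners select Nash equilibrium in every game where best replies converge to a unique strict equilibrium. This statement is false. In a $3\times3$ game of this kind, undiscounted Q-learners earn at least twice the equilibrium payoff almost all the time, at every small learning rate.

The core of the first result is an induction down the ladder. If a player never experiments with an action, and never experiments while that action is greedy, its value can only erode. Hence, while all experiments stay above a given rung, the actions below it eventually stop being adopted and abandoned. The next player can then undercut at a moment when her rivals are as aggressive as they will be from then on, and her move cannot be undone. With real-valued Q-values, erosion could in principle become arbitrarily slow. We show that this requires an exact algebraic relation among the payoffs of different actions.

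\paragraph{Related literature.}
Stochastic stability \citep{FY,Young} was applied to Q-learning in the Prisoner's Dilemma by \citet{WK} and \citet{Dolgopolov}. The closest work is \citet{XZ}. We take from it the model, the Nash state, and the observation that an action adopted and abandoned greedily loses value, which has a precursor in \citet{Dolgopolov}. \citet{XZ} also announce a companion paper on Cournot and smooth Bertrand competition. We have not seen it, and it may overlap with the two-player, finite-precision case of our first result. \citet{LXZ} study one-period memory under finite precision and show that cooperation can survive. Their Lemma~2 ranks actions by Q-value and then by a tie priority, a device that we use with a priority depending on the value. \citet{MS} study occupation times of real-valued Q-learning with memory at a fixed exploration rate. \citet{BM} study the limit of vanishing learning rates, whereas our learning rates are fixed.

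For games with strategic complements, our ladder is the iterated elimination of high actions of \citet{MR}, under the single crossing condition of \citet{MSh}. Improvement paths in such games are studied by \citet{FM}. Passing through intermediate rest points by single mutations is in the spirit of \citet{Ellison}. We estimate hitting times directly and do not use the tree characterization, which requires a finite state space.

\section{Model}\label{sec:model}

Each player $i\in\{1,\dots,n\}$ has actions $A_i=\{1,\dots,K_i\}$, with $K_i\ge2$, and payoff function $u_i$ on $A=\prod_iA_i$. Profiles are ordered coordinatewise, from $\one$ to $\mathbf K$. A \emph{better reply} is always strictly better, and $E$ denotes the set of pure Nash equilibria. Let
\[
m_i=\max_{b\in A_i}\min_{a_{-i}}u_i(b,a_{-i}).
\]
A profile $a$ is \term{viable} if $u_i(a)\ge m_i$ for all $i$. Every equilibrium is viable. Let $U$ be the set of profiles from which an equilibrium can be reached by a finite, possibly empty, sequence of better replies, each of which \emph{raises} the mover's action.

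\begin{ass}[Ladder Games]\label{ass:game}
The game satisfies:
\begin{enumerate}
\item \emph{(positive spillovers)} $u_i$ is nondecreasing in $a_j$ for all $j\ne i$;
\item \emph{(no ties)} if $a$ and $a'$ are viable and $a_i\ne a_i'$, then $u_i(a)\ne u_i(a')$;
\item \emph{(ladder)} there is a decreasing sequence $\mathbf K=x^0>x^1>\dots>x^\ell$, in which $x^r$ and $x^{r+1}$ differ only in the action of one player $j_r$, with two properties. Every equilibrium is strict and is a term of the sequence. For every viable $a\notin U$, the last index $r=r(a)$ with $a\le x^r$ is less than $\ell$, and player $j=j_r$ has a better reply $b\ge x_j^{r+1}$ at $a$.
\end{enumerate}
\end{ass}

In words, the first player whose action is ruled out on the way down can improve without going below her next rung. Section~\ref{sec:application} verifies the assumption for games with strategic complements.

\begin{example}[Bertrand-style Games]\label{eg:xz}
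The games of \citet{XZ} are symmetric duopolies with positive spillovers. The diagonal payoffs $u(k,k)$ are strictly increasing, a player with the higher action receives $\underline u<u(1,1)$, and a profitable undercut exists at every $(k,k)$ with $k>1$. Only diagonal profiles are viable, so Assumption~\ref{ass:game} holds with the ladder $(K,K)>(1,K)>(1,1)$.
\end{example}

\begin{example}[Bertrand Oligopoly]\label{eg:bertrand}
There are $n$ firms. If the lowest price is the $k$th, the firms charging it share a profit $\pi_k$ equally and the others earn zero. Suppose that $0<\pi_1<\dots<\pi_K$ and $\pi_{k-1}>\pi_k/n$. Again only diagonal profiles are viable, and the ladder lowers the firms to action $1$ one at a time. First-price auctions with a common known value are of this form.
\end{example}

Player $i$ has a discount factor $\delta_i\in[0,1)$ and a Q-value $Q_i^b$ for each action. We use the normalized \emph{values} $q_i^b=(1-\delta_i)Q_i^b$. The \term{state} $s$ lists all values, and $\|\cdot\|$ is the maximum norm. As in \citet{XZ}, the values satisfy
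\[
\min_{a_{-i}}u_i(b,a_{-i})\le q_i^b\le\bar q,
\]
where $\bar q$ is any number at least as large as all payoffs. In particular, $\max_bq_i^b\ge m_i$. An action is \term{greedy} if it has the player's largest value.

\paragraph{Updating rule.}
Suppose that player $i$ plays $b$, receives $u$, and has largest value $M$. Only $q_i^b$ changes. We treat two cases together.

Under \term{exact arithmetic}, values are real numbers and follow standard Q-learning with learning rate $\alpha_i\in(0,1]$:
\begin{equation}\label{eq:update}
q_i^b\ \longleftarrow\ (1-\alpha_i)q_i^b+\alpha_i\bigl[(1-\delta_i)u+\delta_iM\bigr].
\end{equation}
A greedy action is thus updated to $(1-\beta_i)q_i^b+\beta_iu$, where $\beta_i=\alpha_i(1-\delta_i)$.

Under \term{finite precision}, values lie in a finite set $\mathcal D$ that contains $(1-\delta_i)u+\delta_iu'$ for all payoffs $u,u'$ of each player $i$. The update is any deterministic rule that respects the bounds above and has two properties. If $b$ is greedy, its value moves toward $u$. If $b$ is not greedy and $M$ is one of the player's payoffs, its value moves toward $\max\{u,(1-\delta_i)u+\delta_iM\}$. Here \emph{moves toward} means that the value gets strictly closer without overshooting, or stays put if it is already there. This is the general updating rule in the main text of \citet{XZ}, on their aligned grid.

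Exact arithmetic calls for a genericity condition. A \term{mixture} for player $i$ is a probability vector $\lambda$ on $A$ with entries in the countable field $\mathbb Q(\alpha_i,\delta_i)$. Write $u_i(\lambda)=\sum_a\lambda(a)u_i(a)$, and call $a$ a \emph{$c$-profile} if $a_i=c$.

\begin{ass}[Exact Arithmetic Only]\label{ass:generic}
For every player $i$ and all actions $c\ne d$:
\begin{enumerate}
\item if the mixture $\lambda$ uses only $c$-profiles, the mixture $\lambda'$ uses none, and $u_i(\lambda)\ge m_i$, then $u_i(\lambda)\ne u_i(\lambda')$;
\item if $a$ is a viable $c$-profile and the mixture $\lambda'$ uses only viable profiles and $d$-profiles, with positive weight on the latter, then $u_i(a)\ne u_i(\lambda')$.
\end{enumerate}
\end{ass}

\begin{proposition}\label{prp:generic}
Fix a ladder game, learning rates and discount factors. Add a constant $\theta_i^b$ to all payoffs of each action $b$ of each player $i$. For Lebesgue-almost every sufficiently small $\theta$, the new game satisfies Assumptions~\ref{ass:game} and~\ref{ass:generic} and has the same equilibria. In Example~\ref{eg:bertrand}, Assumption~\ref{ass:generic} holds without perturbation for almost every $(\pi_1,\dots,\pi_K)$.
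\end{proposition}

\section{Learning Dynamics and Long-Run Behavior}\label{sec:stability}

\subsection{Unperturbed Dynamics}

Without exploration, every greedy profile is played with positive probability and no other profile is played.

\begin{proposition}\label{prp:absorbing}
In a ladder game under finite precision, every recurrent class of the unperturbed dynamics is a single state. A state is absorbing if and only if there is a profile $a$, necessarily viable, with $q_i^{a_i}=u_i(a)>q_i^b$ for all $i$ and all $b\ne a_i$.
\end{proposition}

Unlike in Example~\ref{eg:xz}, absorbing states may have asymmetric profiles, including profiles below the equilibrium.

\subsection{Perturbed Dynamics}

Let $s_t$, $a_t$ and $\eps_t\in(0,1)$ be the state, the profile played and the deterministic exploration rate in period $t$.

\begin{ass}\label{ass:explore}
There are constants $0<\underline p\le\bar p$ such that, given the past, a profile with exactly $k$ non-greedy actions is played in period $t$ with probability between $\underline p\,\eps_t^k$ and $\bar p\,\eps_t^k$.
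\end{ass}

This covers $\eps$-greedy exploration with uniform tie-breaking and $\eps\le1/2$. The \term{Nash state} $s^e$ of an equilibrium $e$ has the values
\[
\nu_i^b(e)=(1-\delta_i)u_i(b,e_{-i})+\delta_iu_i(e).
\]
Define the gap and the harm
\[
g_i(e)=u_i(e)-\max_{b\ne e_i}u_i(b,e_{-i})>0,\qquad
h_i(e)=\max_{j\ne i,\ b\in A_j}\bigl[u_i(e)-u_i(b,e_{-j})\bigr]\ge0,
\]
where $(b,e_{-j})$ is the profile in which player $j$ alone plays $b$.

\begin{definition}\label{def:robust}
An equilibrium $e$ is \term{robust} if the following holds for each $i$. Whenever $q_i^{e_i}=u_i(e)$ and $q_i^b\le\nu_i^b(e)$ for all $b\ne e_i$, the action $e_i$ remains her only greedy action after a period in which one rival deviates from $e$.
\end{definition}

Such a period lowers $q_i^{e_i}$ by up to $\beta_ih_i(e)$ under \eqref{eq:update}, and the margin at $s^e$ is $(1-\delta_i)g_i(e)$. In exact arithmetic, robustness therefore means
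\begin{equation}\label{eq:threshold}
\alpha_i\,h_i(e)<g_i(e)\qquad\text{for all }i.
\end{equation}
The equilibrium $e=\one$ has $h_i(e)=0$ and is robust under every updating rule.

For a sequence of events $H_t$, the upper and lower \term{long-run frequencies} are the limit superior and limit inferior of $T^{-1}\sum_{t\le T}\Pr(H_t)$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:game} and~\ref{ass:explore} hold, together with Assumption~\ref{ass:generic} in the case of exact arithmetic. The initial state is arbitrary. In (i), (ii) and (iv), the exploration rate is a sufficiently small constant $\eps$, and $C$ depends neither on $\eps$ nor on the initial state.
\begin{enumerate}
\item The expected time until some equilibrium is the only greedy profile is at most $C/\eps$. The lower long-run frequency of $a_t\in E$ is at least $1/C$.
\item Suppose that every equilibrium is robust. For each $\eta>0$, and also for $\eta=0$ under finite precision, there is $C$ such that
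\[
\limsup_{T\to\infty}\frac1T\sum_{t\le T}\Pr\Bigl(a_t\notin E\ \text{ or }\ \min_{e\in E}\|s_t-s^e\|>\eta\Bigr)\le C\eps.
\]
\item Suppose that every equilibrium is robust, $\sum_t\eps_t=\infty$ and $\sum_t\eps_t^2<\infty$. Then, almost surely, some equilibrium is the only greedy profile in all but finitely many periods.
\item In exact arithmetic, suppose that $\alpha_ih_i(e)>g_i(e)$ for some $i$ and $e\in E$. Then, for some $\eta>0$, the lower long-run frequency of $\|s_t-s^e\|>\eta$ is at least $1/C$.
\end{enumerate}
\end{theorem}

Under finite precision, part (ii) says that every stationary distribution gives the Nash states mass at least $1-C\eps$. If the equilibrium is unique, its Nash state is the unique stochastically stable state. For Example~\ref{eg:xz}, this is Theorem~1 of \citet{XZ}. Parts (ii) and (iv) show that, when the equilibrium is unique and apart from the case of equality, \eqref{eq:threshold} is exactly the condition for real-valued Q-values to concentrate at the Nash state.

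\paragraph{Proof Sketch.}
We construct a rule that prescribes one mutation whenever play has been at rest for long enough. From any state, it leads to an equilibrium with deflated Q-values after a bounded number of mutations. The true process follows this rule during a block of order $1/\eps$ periods with probability bounded away from zero. Leaving a robust equilibrium then takes two mutations in quick succession, for which the process waits of order $1/\eps^2$ periods.

\section{The Ladder Rule}\label{sec:rule}

\subsection{Construction of the Rule}

We first select a way to break ties. For each player $i$ and number $z$, fix a priority order on $A_i$. By Assumption~\ref{ass:game}(ii), at most one action pays $z$ at a viable profile; this action comes last. Rank the pairs $(q_i^b,b)$ by value and then by the priority at that value. Let $\sigma_i(s)$ be the action in the top pair.

Fix a large integer $L$. A \term{path} starts from any state and plays $\sigma(s_t)$ in each period $t$, except at mutations. In a \term{mutation}, one player $i$ plays some $b\ne\sigma_i(s_t)$; we say that she mutates \emph{from} $\sigma_i(s_t)$ \emph{to} $b$. She \term{switches} in period $t$ if $\sigma_i(s_{t+1})\ne\sigma_i(s_t)$; she then \emph{abandons} one action and \emph{adopts} another. A period is an \term{event} if it contains a mutation or a switch. It is \term{quiet} if it is preceded by $L$ periods of the path, none of which is an event. Mutations are allowed only in quiet periods. The \emph{profile} of period $t$ is $\sigma(s_t)$, and a \emph{stretch} is a set of consecutive periods.

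Let $W$ be $\bar q$ minus the smallest payoff, and let $\omega$ be the smallest positive difference between two payoffs of one player. Put $\zeta=W\max_i(1-\beta_i)^L$ in exact arithmetic. Under finite precision, take $L\ge|\mathcal D|$ and put $\zeta=0$. In a quiet period with profile $a$,
\begin{equation}\label{eq:quiet}
|q_i^{a_i}-u_i(a)|\le\zeta\qquad\text{for all }i.
\end{equation}
We always take $L$ so large that $\zeta<\omega/2$. Since $q_i^{a_i}\ge m_i$, the profile of a quiet period is then viable. Under finite precision it is the only greedy profile, because $a_i$ has the lowest priority at the value $u_i(a)$.

Fix a tolerance $\eta$. In exact arithmetic, $\eta>0$ and we take $L$ so large that $\zeta\le\eta/2$. Under finite precision, $\eta=0$.

\begin{definition}[Ladder Rule]
In a quiet period with profile $a$, the rule prescribes the following mutation, with all choices fixed in advance.
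\begin{enumerate}[label=(R\arabic*)]
\item If $a\notin U$, player $j_{r(a)}$ mutates to the better reply in Assumption~\ref{ass:game}(iii).
\item If $a\in U\setminus E$, the mutation is the first step of a shortest sequence of upward better replies from $a$ to $E$.
\item If $a=e\in E$, call an action $b\ne e_i$ \emph{inflated} if $q_i^b>\nu_i^b(e)+\eta$. Some player mutates to an inflated action. If any player $i$ has an inflated action below $e_i$, such an action is chosen. If no action is inflated, the rule \emph{stops}.
\end{enumerate}
\end{definition}

A path \emph{follows the rule} if all its mutations are the prescribed ones and it ends once the rule stops. It may wait in quiet periods for any length of time.

\begin{proposition}\label{prp:stop}
There is $N$ such that, for all large $L$, every path that follows the rule has at most $N$ events.
\end{proposition}

\subsection{Interpretation of the Rule}

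Call the pair $(i,c)$ \term{passive} in a stretch if player $i$ mutates neither to nor from $c$. A passive action loses value each time it is adopted and abandoned. Under finite precision this can happen only finitely often.

Exact arithmetic adds two difficulties. The losses might be summable. Moreover, a value that approaches its limit from above might cross another value after an arbitrarily long wait. To capture the latter, call a switch by player $i$ from $c$ to $d$ a \term{slip} if, right after it, $q_i^d$ is within $\zeta$ of $u_i(a)$ for some viable $c$-profile $a$. Under finite precision, no switch is called a slip. One lemma removes both difficulties.

\begin{lemma}[Erosion]\label{lem:calm}
For every $k$ there is $N(k)$ such that the following holds for all large $L$. Suppose that a stretch of a path has $N(k)$ events and that all pairs in a set $P$ are passive in it. Then it contains a stretch with $k$ events in which no slip occurs and no pair in $P$ is adopted or abandoned.
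\end{lemma}

On the way down to a rung, the actions below that rung are passive. In the stretch given by Lemma~\ref{lem:calm}, each player is therefore either stuck at one low action or confined to actions at or above the rung. This gives the mover a floor under her rivals' actions, and the next lemma exploits it.

\begin{lemma}[Descent]\label{lem:descent}
For each $r\le\ell$ there is $N_r$ such that the following holds for all large $L$. On a path that follows the rule, every stretch with $N_r$ events contains a quiet period whose profile $a$ satisfies $a\in U$ or $a\le x^r$.
\end{lemma}

Once the profile is in $U$, upward moves hurt nobody and lead straight to an equilibrium. The remaining obstacle is (R3). Deflating a low action requires playing it, which hurts the rivals and may throw play back into collusion. However, the excess value of the low actions is not restored on the way back, so this can happen only boundedly often.

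\section{Application}\label{sec:application}

\subsection{Strategic Complements}

A game has \term{strategic complements} if, whenever a higher action is weakly (strictly) better than a lower one against $a_{-i}$, it remains weakly (strictly) better against every $a_{-i}'\ge a_{-i}$. Payoffs are \term{single-peaked} if an action $k$ that is weakly better than $k-1$ against $a_{-i}$ is weakly better than every lower action against $a_{-i}$.

\begin{proposition}\label{prp:complements}
Consider a game with positive spillovers, no ties, strategic complements and only strict pure equilibria. It is a ladder game in each of the following cases:
\begin{enumerate}
\item the pure equilibrium is unique;
\item there are two players;
\item the game is symmetric and payoffs are single-peaked.
\end{enumerate}
\end{proposition}

With logit demand and prices above marginal cost, a firm's profit increases in its rivals' prices. The logarithm of its profit is strictly concave in its own price and has increasing differences. Barring ties, Theorem~\ref{thm:main} therefore covers every logit duopoly, every symmetric logit oligopoly, and every asymmetric logit oligopoly whose price grid yields a unique equilibrium. The grid may include prices below the Nash price.

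\subsection{Dominant Actions}

Suppose that spillovers are positive, there are no ties, and action $1$ is strictly dominant for every player. Lowering the players to action $1$ one at a time gives a ladder, and Theorem~\ref{thm:main}(ii) applies at every learning rate. This covers $n$-player Prisoner's Dilemmas and public good games. It also covers asymmetric $n$-firm Cournot markets with strategic substitutes, provided that no firm can produce more than its output in a strict equilibrium. There, actions are ordered from the largest output to the smallest.

\subsection{Beyond Ladder Games}

Adaptive play converges to equilibrium in weakly acyclic games when samples are small enough \citep{Young}, and one might expect the same of Q-learning. Consider the game
\[
\begin{array}{c|ccc}
 & \act L & \act C & \act R\\ \hline
\act T & 3,\ 2 & -1,\ 3 & 0,\ -200\\
\act M & 2,\ 2 & 2,\ -1 & 0,\ -200\\
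\act B & -200,\ 0 & 3,\ 0 & 1,\ 1
\end{array}
\]
Best replies run $\act M\to\act L\to\act T\to\act C\to\act B\to\act R\to\act B$. From every profile they therefore converge to $(\act B,\act R)$, which is strict and is the only pure equilibrium. It satisfies \eqref{eq:threshold} whenever the learning rates are below $1/201$.

\begin{theorem}\label{thm:counter}
In this game, let both players use \eqref{eq:update} with $\delta_i=0$ and a common learning rate $\alpha\le1/30$, and let Assumption~\ref{ass:explore} hold with constant $\eps$. Suppose that each initial value lies between the smallest and largest payoffs of its action. Then the lower long-run frequency of $a_t\in\{(\act T,\act L),(\act M,\act L)\}$ is $1-O(\eps)$.
\end{theorem}

The way to equilibrium passes through the reply $\act B$ to $\act C$. But play never rests at $\act C$, so the row player almost never sees what $\act B$ earns against it.

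Several cases lie between the two theorems and are not settled here. They include Cournot markets with outputs on both sides of the equilibrium, general dominance-solvable games, and asymmetric games with strategic complements, three or more players and several equilibria. Exact arithmetic without Assumption~\ref{ass:generic} is also left open. Finally, the constants in Theorem~\ref{thm:main} depend on the learning rates and discount factors, so the theorem is consistent with the very long delays that \citet{XZ} find in simulations.

\appendix

\section{Proofs for the Ladder Rule}

\subsection{Elementary Properties}

Define
\[
w_i^c=\min\Bigl\{q_i^c,\ \max_{b\ne c}q_i^b\Bigr\}.
\]
This is the value of $c$ if another action is greedy, and the best of the other values if $c$ is greedy.

\begin{lemma}\label{lem:basic}
The following hold on every path.
\begin{enumerate}
\item \emph{(holding)} Suppose that $a$ is viable, $\sigma_i=a_i$ and $|q_i^{a_i}-u_i(a)|\le\zeta$. As long as player $i$ does not mutate and earns at least $u_i(a)$, her next switch can only be a slip.
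\item \emph{(catching up)} There is $R$, independent of $L$, with the following property. Let $u$ be a payoff of player $i$, and suppose that $b$ pays her at least $u$ whenever she plays it in a given stretch. Then $q_i^b>u-\omega/2$ from her $R$th mutation to $b$ until the end of the stretch.
\item \emph{(monotonicity)} $w_i^c$ does not increase when player $i$ plays a greedy action, or when she mutates neither to nor from $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Until she switches, $q_i^{a_i}$ stays at least $u_i(a)-\zeta$, and her other values are constant and at most $u_i(a)+\zeta$. In exact arithmetic, the value of the action she adopts is thus within $\zeta$ of $u_i(a)$. Under finite precision, the priority order makes her other values strictly less than $u_i(a)$, so she does not switch.

(ii) In exact arithmetic, $M\ge q_i^b$, so every update of $b$ gives at least $(1-\beta_i)q_i^b+\beta_iu$. The shortfall $(u-q_i^b)^+$ thus shrinks by at least the factor $1-\beta_i$. Under finite precision, \eqref{eq:quiet} shows that $M$ is a payoff at every mutation. Every update therefore moves $q_i^b$ toward a point that is at least $u$, and $R=|\mathcal D|$ suffices.

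(iii) If she plays $c$ greedily, then $w_i^c$ equals the best of the other values, which do not change. In the remaining cases another action is greedy and $c$ is not played. Then $w_i^c=q_i^c$, which does not change.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:calm}}

\paragraph{Finite precision.}
Let $(i,c)$ be passive, and let $z$ be the value of $c$ just after an abandonment. The value is still $z$ when $c$ is next adopted, at which time $(z,c)$ is the top pair. The other pairs do not change until $c$ is abandoned again, with value $z'$. At that point $(z',c)$ ranks below one of them, and hence below $(z,c)$. So $z'<z$. Each pair in $P$ is therefore abandoned at most $|\mathcal D|$ times and adopted at most $|\mathcal D|+1$ times, and the lemma follows.

\paragraph{Exact arithmetic.}
We first identify the points to which a value can return.

\begin{lemma}\label{lem:return}
Consider a sequence of stretches with $L\to\infty$ and a bounded number of events. Suppose that player $i$ plays $d$ at least once in each stretch, and that the initial and final values of $q_i^d$ both converge to $z$. Then $z=u_i(\lambda)$ for a mixture $\lambda$ that puts positive weight on $d$-profiles. Any other profile that $\lambda$ uses is the profile of a quiet period in which she mutates to $d$.
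\end{lemma}

\begin{proof}
In each stretch, $q_i^d$ is transformed by a bounded number of affine maps of two kinds. A run of $k\ge1$ greedy plays of $d$ against a fixed $a_{-i}$ gives
\[
y\mapsto\rho y+(1-\rho)u_i(d,a_{-i}),\qquad\rho=(1-\beta_i)^k.
\]
By \eqref{eq:quiet}, a mutation to $d$ in a quiet period with profile $a$ gives
\[
y\mapsto(1-\alpha_i)y+\alpha_i\bigl[(1-\delta_i)u_i(d,a_{-i})+\delta_iu_i(a)\bigr]+O(\zeta).
\]
Pass to a subsequence along which the list of kinds and profiles is constant and each run length is constant or tends to infinity. Each $\rho$ then converges to an element of $\mathbb Q(\alpha_i,\delta_i)$, and $\zeta\to0$. Every limit map has the form $y\mapsto\rho y+(1-\rho)u_i(\lambda)$, with $0\le\rho<1$ in that field and with $\lambda$ a mixture of the stated type. This form is preserved under composition. The composite map fixes $z$, so $z=u_i(\lambda)$ for its mixture $\lambda$.
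\end{proof}

Give an abandonment of $(i,c)\in P$ the \emph{label} $(i,c,d)$, where $d$ is the action adopted. Give a slip the label $(i,a,d)$, where $a$ is a viable profile as in the definition. Let $J$ be the number of possible labels, and put $k'=k(2J+n+1)$. We claim that there is $\kappa>0$ such that, for all large $L$, a stretch with at most $k'$ events in which $P$ is passive has two properties.
\begin{enumerate}[label=(\alph*)]
\item It contains no two slips with the same label.
\item If it contains two abandonments with the same label $(i,c,d)$, then $w_i^c$ falls by at least $\kappa$ over the stretch.
\end{enumerate}

Suppose that (a) fails for arbitrarily large $L$, with slips in periods $t<t'$. We may take the label $(i,a,d)$ to be fixed. At both $s_{t+1}$ and $s_{t'+1}$, the value $q_i^d$ is within $\zeta$ of $u_i(a)$. Period $t+1$ is not quiet, so $d$ is played in it. Lemma~\ref{lem:return}, applied to periods $t+1,\dots,t'$, contradicts Assumption~\ref{ass:generic}(ii).

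Suppose that (b) fails for every $\kappa$. Then there is a sequence of stretches with $L\to\infty$, each with abandonments of a fixed label in periods $t<t'$, over which the fall in $w_i^c$ tends to zero. Since $c$ is passive,
\[
q_i^d(s_{t+1})=w_i^c(s_t),\qquad q_i^c(s_{t+1})=w_i^c(s_{t+1}),
\]
and likewise at $t'$. By Lemma~\ref{lem:basic}(iii), these four numbers converge, along a subsequence, to one limit $z$. We have $z\ge m_i$ because $d$ is greedy at $s_{t+1}$.

Apply Lemma~\ref{lem:return} to periods $t+1,\dots,t'$. The action $c$ is played in period $t'$, and she never mutates to it. So $z=u_i(\lambda)$, where $\lambda$ uses only $c$-profiles. The action $d$ is played in period $t+1$, and she never mutates from $c$. So $z=u_i(\lambda')$, where $\lambda'$ uses no $c$-profile. This contradicts Assumption~\ref{ass:generic}(i) and proves the claim.

Now suppose that every $k$ consecutive events include a slip, or an adoption or abandonment of a pair in $P$. In any stretch, such adoptions outnumber such abandonments by at most $n$. A stretch with $k'$ events therefore contains more than $J$ slips and abandonments, and some label repeats. By the claim, $\sum_{(i,c)\in P}w_i^c$ falls by at least $\kappa$. This sum never increases and lies in an interval of length $W\sum_iK_i$. The number of events is therefore bounded independently of $L$. \qed

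\subsection{Proof of Lemma~\ref{lem:descent}}

We use induction on $r$. A stretch without quiet periods has no mutations. All pairs are then passive, and every event is an abandonment. So $N_0=N(1)$ works.

Assume the statement for $r$, and write $x=x^{r+1}$ and $j=j_r$. Consider a stretch in which no quiet period has a profile that is in $U$ or at most $x$. Every mutation is then prescribed by (R1) at a profile $a$ with $r(a)\le r$. If the mover is $i$, she mutates from an action above $x_i$ to an action at least $x_i$. Hence all pairs $(i,c)$ with $c<x_i$ are passive.

Put $k=(RK_j+1)N_r$, and suppose that the stretch has $N(k)$ events. Lemma~\ref{lem:calm} gives a substretch with $k$ events, no slips, and no adoption or abandonment of these pairs. In this substretch, each player $i\ne j$ is of one of two kinds. Either $\sigma_i$ is a constant $f_i<x_i$, and she never mutates. Or $\sigma_i\ge x_i$ throughout, and we put $f_i=x_i$. In both cases she always plays at least $f_i$. By positive spillovers,
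\begin{equation}\label{eq:floor}
\text{each action $b$ pays player $j$ at least $u_j(b,f_{-j})$ throughout the substretch.}
\end{equation}

Split the substretch into $RK_j+1$ pieces, each ending with its $N_r$th event. By the induction hypothesis, each piece contains a quiet period with a profile $a\le x^r$. Since $a\not\le x$, we have $r(a)=r$. Since $x^r_{-j}=x_{-j}$, we have $a_{-j}=f_{-j}$. By holding and the absence of slips, the first event at or after this period is the prescribed mutation. It is a mutation by player $j$ to some $b$ with $u_j(b,f_{-j})\ge u_j(a)+\omega$.

Some action $b$ is used in this way in $R+1$ pieces. Just before the last of these mutations, \eqref{eq:floor}, catching up and \eqref{eq:quiet} give
\[
q_j^b>u_j(b,f_{-j})-\omega/2\ge u_j(a)+\omega/2>q_j^{a_j}.
\]
This contradicts $\sigma_j=a_j$. So $N_{r+1}=N(k)$ works. \qed

\subsection{Proof of Proposition~\ref{prp:stop}}

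By Lemma~\ref{lem:calm} with $P=\emptyset$, it suffices to bound the number of events in a stretch without slips. Fix such a stretch. By holding, the first event at or after any quiet period is the prescribed mutation.

Call a mutation under (R3) a \emph{deflation}. It is \emph{low} if $b<e_i$ and \emph{high} if $b>e_i$. In exact arithmetic, its target in \eqref{eq:update} is at most $\nu_i^b(e)+\zeta$. It therefore lowers $(q_i^b-\nu_i^b(e)-\zeta)^+$ by at least $\alpha_i\eta/2$. Under finite precision, it moves $q_i^b$ toward $\nu_i^b(e)$ and lowers the same quantity by at least the smallest gap in $\mathcal D$.

\emph{Step 1: upward mutations.} Suppose that, in a quiet period with profile $a$, the rule tells player $j$ to mutate to $b>a_j$. While she plays $a_j$ or $b$, every other player $i$ earns at least $u_i(a)$ and, by holding, does not switch. Holding also shows that $j$ can leave $a_j$ only in a period in which she mutates.

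Under (R2), catching up shows that she adopts $b$ within $R$ mutations. Her other values are then at most $u_j(a)+\zeta<u_j(b,a_{-j})$, so she keeps $b$. The next quiet period has the profile $(b,a_{-j})$, which is one step closer to $E$.

A high deflation causes no switch and changes no other non-greedy value. It is prescribed only when no low action is inflated. Hence it is followed only by boundedly many further high deflations, after which the rule stops.

\emph{Step 2: between low deflations.} By Lemma~\ref{lem:descent} with $r=\ell$ and Assumption~\ref{ass:game}(iii), a quiet period with a profile in $U$ occurs within any $N_\ell$ events. By Step~1, a quiet period with a profile $e'\in E$ follows after boundedly many further events. Then either a low deflation occurs, or the rule stops after boundedly many events. It thus suffices to bound the number of low deflations. We also record that, between a low deflation and the next one at $e'$, every mutation is either an (R1) mutation or an (R2) mutation at a profile $a\le e'$.

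\emph{Step 3: the excess value of low actions.} For $e\in E$, define
\[
\Psi_e=\sum_i\sum_{c<e_i}\bigl(w_i^c-\nu_i^c(e)-\zeta\bigr)^+.
\]
Consider a run of consecutive low deflations, all at equilibria that are at most $e$. We show that $\Psi_e$ never increases between the first of them and the last. By Lemma~\ref{lem:basic}(iii), we need only consider a mutation by player $i$ from $a_i$ to $b$, at a profile $a$, and an action $c\in\{a_i,b\}$ with $c<e_i$.

First, $a\le e$. For deflations and (R2) mutations, this follows from Step~2. For an (R1) mutation, put $r=r(a)$. Then $e_i>c\ge x_i^{r+1}$. Since $e$ is a term of the ladder, this gives $e\ge x^r\ge a$.

If the mutation is a deflation of $c$ itself, then $w_i^c=q_i^c$ falls. Otherwise, either $c=a_i$ or $c$ is a better reply at $a$. In both cases,
\[
u_i(a)\le u_i(c,a_{-i})\le u_i(c,e_{-i})\le\nu_i^c(e).
\]
The mutation changes only $q_i^b$. Afterwards, $w_i^c$ is at most her second-highest value, which is at most $q_i^{a_i}\le u_i(a)+\zeta$. The term for $(i,c)$ in $\Psi_e$ is therefore zero.

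Each low deflation at $e$ lowers $\Psi_e$ by a fixed amount, and $0\le\Psi_e\le W\sum_iK_i$. So the run contains at most $R'$ deflations at $e$, for some $R'$ independent of $L$.

The equilibria lie on the ladder and are thus totally ordered. The highest one appears at most $R'$ times in the list of low deflations. It splits the list into at most $R'+1$ runs that involve only lower equilibria. By induction, the list has fewer than $(R'+1)^{|E|}$ entries. \qed

\section{Proofs of the Long-Run Results}

\subsection{Proof of Proposition~\ref{prp:absorbing}}

From any state, every finite path without mutations has positive probability. By Lemma~\ref{lem:calm}, such a path has boundedly many events, so a long enough one reaches a quiet period. By \eqref{eq:quiet} and the remarks after it, the state then has the stated form. Every state of that form is absorbing. Each recurrent class contains such a state, and hence consists of it. \qed

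\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\eta$ so small that $2\eta<(1-\delta_i)g_i(e)$ for all $i$ and $e$. For parts (ii) and (iii) in exact arithmetic, require also that $2\eta<(1-\delta_i)(g_i(e)-\alpha_ih_i(e))$. It suffices to prove (ii) for such $\eta$. Then fix a large $L$.

When the rule stops at $e$, the other values of player $i$ are at most
\begin{equation}\label{eq:margin}
u_i(e)-(1-\delta_i)g_i(e)+\eta<u_i(e)-\zeta.
\end{equation}
So $e$ remains the only greedy profile until some non-greedy action is played.

\begin{lemma}\label{lem:stay}
Suppose that the rule stops at a robust equilibrium $e$, and continue the path with arbitrary mutations in quiet periods. Then $e$ remains the only greedy profile and no action becomes inflated. For $b\ne e_i$, the inequality $q_i^b\ge\nu_i^b(e)-\eta$ holds after boundedly many mutations to $b$, and once it holds it persists.
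\end{lemma}

\begin{proof}
Consider a mutation by player $j$. For $i\ne j$, the action $e_i$ remains the only greedy action. Under finite precision, this is Definition~\ref{def:robust}. In exact arithmetic, $q_i^{e_i}$ remains at least $u_i(e)-\zeta-\beta_ih_i(e)$, which exceeds the left side of \eqref{eq:margin}. Until the next mutation, $q_i^{e_i}$ moves toward $u_i(e)$ and so stays above her other values.

If $j$ mutates to $b$, then $q_j^b$ moves toward $\nu_j^b(e)$ under finite precision. In exact arithmetic, it moves a fraction $\alpha_j$ of the way to a point within $\zeta\le\eta/2$ of $\nu_j^b(e)$. The remaining statements follow.
\end{proof}

When all equilibria are robust, we \emph{extend} the rule. After it stops at $e$, it prescribes mutations to actions $b\ne e_i$ with $q_i^b<\nu_i^b(e)-\eta$, and it stops in the first quiet period in which there are none. By Lemma~\ref{lem:stay}, paths that follow the extended rule also have boundedly many events, and $\|s-s^e\|\le\eta$ when it stops.

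\begin{lemma}\label{lem:follow}
For either rule, there are $\Lambda,p,\eps_0>0$ with the following property. Take a block of periods in which $\eps_t\le\eps_0$ and $\Lambda\le\sum_t\eps_t\le\Lambda+1$. Given any past, with probability at least $p$, the process traces a path from the start of the block that follows the rule and stops within the block.
\end{lemma}

\begin{proof}
Let $N$ bound the number of events. A path then has at most $(N+1)L$ periods that are not quiet. It also has at most $(N+1)n$ quiet periods with a tie among greedy actions. Indeed, there are none under finite precision. In exact arithmetic, consider a run of quiet periods with profile $a$. Player $i$'s other values are constant in it. Her value $q_i^{a_i}$ is either strictly monotone or equal to $u_i(a)$, and in the latter case the priority order excludes a tie.

Consider an auxiliary process that makes the prescribed mutation with probability $\underline p\eps_t$ in each quiet period and otherwise plays $\sigma$. Let $\pi$ be the probability that it does not stop within the block. Take $\eps_0\le1/((N+1)L)$. Counting expected mutations gives
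\[
N\ge\pi\,\underline p\,(\Lambda-1).
\]
So $\pi\le1/2$ if $\Lambda=1+2N/\underline p$.

Now compare the two processes along any such path. The true process makes the prescribed mutation with probability at least $\underline p\eps_t$. It plays $\sigma$ with probability at least $1-|A|\bar p\eps_t$ if there is no tie, and at least $\underline p$ otherwise. For small $\eps_0$, the likelihood ratio is therefore at least
\[
\underline p^{\,(N+1)(L+n)}\exp\bigl(-2|A|\bar p(\Lambda+1)\bigr).
\]
Let $p$ be half this number.
\end{proof}

\begin{lemma}\label{lem:renewal}
Let stopping times divide time into alternating bad and good spells. Suppose that, given the past at its start, each bad spell has expected length at most $B$, and each good spell lasts at least $G$ periods with probability at least $1/2$. Then the upper long-run frequency of bad periods is at most $2B/G$.
\end{lemma}

\begin{proof}
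Among the good spells started by time $T$, at most $T/G+1$ last at least $G$ periods. The expected number started is thus at most $2(T/G+1)$. The expected number of bad periods up to $T$ is then at most $B(2T/G+3)$.
\end{proof}

\paragraph{Part (i).}
Apply Lemma~\ref{lem:follow} to consecutive blocks of $\lceil\Lambda/\eps\rceil$ periods. The expected time until the rule stops in some block is $O(1/\eps)$. Put $H=\lfloor1/(2|A|\bar p\eps)\rfloor$. After a stop, with probability at least $1/2$, only greedy actions are played for $H$ periods. By \eqref{eq:margin}, these are periods of equilibrium play. Every interval of $\lceil\Lambda/\eps\rceil+H$ periods thus contains at least $pH/2$ periods of equilibrium play in expectation.

\paragraph{Part (ii).}
Call a period \emph{irregular} if it has two or more non-greedy actions, or if both it and one of the preceding $L$ periods have a non-greedy action. A good spell runs from a stop of the extended rule until the next irregular period. A bad spell then runs until the extended rule stops again, in the sense of Lemma~\ref{lem:follow}.

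Bad spells have expected length $O(1/\eps)$. After a stop, the probability of an irregular period within $G$ periods is $O(G\eps^2)$. Lemma~\ref{lem:renewal} therefore applies with $G$ of order $\eps^{-2}$, and bad periods have frequency $O(\eps)$.

Lemma~\ref{lem:stay} applies throughout a good spell. If period $t$ is in a good spell and only greedy actions are played in periods $t-L,\dots,t$, then $a_t=e$ and $\|s_t-s^e\|\le\eta$. The probability of a non-greedy action in those periods is $O(\eps)$.

\paragraph{Part (iii).}
Period $t$ is irregular with probability $O(\sum_{k=0}^L\eps_t\eps_{t-k})$, which is summable. Almost surely there is thus a last irregular period. Since $\eps_t\to0$ and $\sum_t\eps_t=\infty$, there are infinitely many disjoint blocks as in Lemma~\ref{lem:follow}. Almost surely the rule stops in infinitely many of them. Apply Lemma~\ref{lem:stay} to a stop after the last irregular period.

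\paragraph{Part (iv).}
Require also that $2\eta<(1-\delta_i)(\alpha_ih_i(e)-g_i(e))$, and call a state \emph{near} if it is within $\eta$ of $s^e$. At a near state, $e$ is the only greedy profile and
\[
w_i^{e_i}\ge u_i(e)-(1-\delta_i)g_i(e)-\eta.
\]
With probability at least $\underline p\eps$, one rival makes the deviation that costs player $i$ the amount $h_i(e)$. This leaves
\[
w_i^{e_i}\le u_i(e)+\eta-\beta_ih_i(e),
\]
which is below the previous bound. The proof of Lemma~\ref{lem:basic}(iii) applies to any greedy play. So the state is not near again before another non-greedy action is played. Distinguishing cases by the last period before $t$ with a non-greedy action, we obtain
\[
\Pr(s_t\text{ is not near})\ge\frac{\underline p\eps}2\sum_{k=1}^{H}\Pr(s_{t-k}\text{ is near})\qquad\text{for all }t>H.
\]
Average over $t$. Since $\eps H$ is bounded away from zero, the result follows. \qed

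\section{Proofs for the Examples and Applications}

\subsection{Proof of Proposition~\ref{prp:generic}}

A violation of Assumption~\ref{ass:generic} equates the payoffs of two mixtures with different marginal distributions on $A_i$. For each such pair, the equation confines $\theta$ to a hyperplane. There are countably many pairs, so Assumption~\ref{ass:generic} holds for almost every $\theta$. Its part (i) implies Assumption~\ref{ass:game}(ii).

Positive spillovers are unaffected by $\theta$. If all $|\theta_i^b|<\omega/2$, every strict comparison between two payoffs of a player is preserved. Then $E$ is unchanged, no profile becomes viable, and no profile leaves $U$. The same ladder therefore works.

In Example~\ref{eg:bertrand}, for almost every $(\pi_1,\dots,\pi_K)$, the numbers $\pi_k$ are linearly independent over each $\mathbb Q(\alpha_i,\delta_i)$. The payoffs of action $c$ are rational multiples of $\pi_c$. Equality in Assumption~\ref{ass:generic}(i) would thus force both sides to be $0<m_i$. In Assumption~\ref{ass:generic}(ii), the coefficient of $\pi_c$ is $1/n$ in $u_i(a)$ and less than $1/n$ in $u_i(\lambda')$. \qed

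\subsection{Proof of Proposition~\ref{prp:complements}}

Call a profile \emph{firm} if no player has a better reply below her action. Every firm profile is in $U$. Indeed, if it is not an equilibrium, move a player who has a better reply to a best reply, which must be higher. The new profile is firm by strategic complements, and the process terminates. Reversing the order gives the mirror statement: if no player has a higher better reply at $a$, there is an equilibrium $e\le a$.

Suppose that $x$ is not firm, and let $j$ have a lower better reply. Let $b<x_j$ be the largest maximizer of $u_j(\cdot,x_{-j})$ on $\{1,\dots,x_j\}$. Then $b$ is strictly better than each action in $(b,x_j]$ against $x_{-j}$, and hence against every $a_{-j}\le x_{-j}$. Call the move from $x$ to $(b,x_{-j})$ an \emph{elimination step}. It provides the better reply required by Assumption~\ref{ass:game}(iii). Moreover, every equilibrium that is at most $x$ is at most $(b,x_{-j})$.

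\emph{Case (i).} Let $e$ be the equilibrium. Take elimination steps from $\mathbf K$ until a firm profile $x^\ell$ is reached. Then $e\le x^\ell$. Upward moves lead from $x^\ell$ to an equilibrium, so $x^\ell=e$.

It remains to show that every $a\le e$ is in $U$. If $a\ne e$, the mirror statement shows that some player $i$ has a higher better reply. Let $b>a_i$ be the smallest maximizer of $u_i(\cdot,a_{-i})$ on $\{a_i,\dots,K_i\}$. If $b>e_i$, then $b$ is strictly better than $e_i$ against $a_{-i}$, and hence against $e_{-i}$. This is impossible. So $(b,a_{-i})\le e$, and repeating the step leads to $e$.

\emph{Case (ii).} Take elimination steps at profiles that are not firm. At a firm profile $x\ne\one$, lower some coordinate $x_j>1$ by one. End at $\one$, which is firm.

Consider a step of the second kind and a viable $a\le x$ with $a_j=x_j$ and $a\ne x$. The other player weakly gains by moving up to $x$, since $x$ is firm. Player $j$ weakly gains too, so $x$ is viable. As there are no ties, the move is a better reply. Hence $a\in U\setminus E$, while $x\in U$. The ladder condition at this step is therefore vacuous. Moreover, at a step of either kind from $x$, every equilibrium $e\le x$ other than $x$ is at most the next term. So the ladder passes through every equilibrium.

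\emph{Case (iii).} Lower players $1,\dots,n$ by one action in turn, and repeat until $\one$ is reached. This ladder contains every diagonal profile, and $\one$ is firm. At a viable $a\ne\one$, the mover $j=j_{r(a)}$ plays $k=\max_ia_i$, and her next rung is $k-1$. If $k-1$ is a better reply, the ladder condition holds and $a$ is not an equilibrium.

Otherwise, $k$ is weakly better than all lower actions against $a_{-j}$. For each $i$, the vector $a_{-i}$ is at least a permutation of $a_{-j}$. By symmetry and strategic complements, $k$ is weakly better for $i$ than all lower actions against every $a_{-i}'\ge a_{-i}$. Raise the players who are below $k$ to $k$, one at a time. Each move preserves viability and is therefore a better reply, as there are no ties. The final profile $(k,\dots,k)$ is firm, so $a\in U$. The same argument shows that every equilibrium is diagonal. \qed

\subsection{Proof of Theorem~\ref{thm:counter}}

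Each value stays between the smallest and largest payoffs of its action. In particular, $q^{\act M},q^{\act L}\in[0,2]$. Put
\[
Y_1=(q^{\act B}+1)^+,\qquad Y_2=(q^{\act R}+1)^+,
\]
so that $Y_i\le4$. An update of $\act B$ or $\act R$ raises the corresponding $Y_i$ by at most $4\alpha$. If the payoff is $-200$, the new $Y_i$ is at most $(Y_i-199\alpha)^+$.

\emph{Bad spells.} Put $k=\lceil4/(199\alpha)\rceil$. A \emph{reset} consists of $k$ plays of $(\act B,\act L)$ followed by $k$ plays of $(\act M,\act R)$. After a reset, $Y_1=Y_2=0$, and $q^{\act M},q^{\act L}<2$ forever. From any state, the next $2k$ periods form a reset with probability at least $\underline p^{\,2k}\eps^{4k}$. A bad spell lasts until a reset is completed, so its expected length is $O(\eps^{-4k})$. A good spell then lasts until some $Y_i\ge1$.

\emph{Greedy play in a good spell.} Here $q^{\act B},q^{\act R}<0$, so $\act B$ and $\act R$ are not greedy. Call a period with a non-greedy action an \emph{experiment}. We claim that $\act C$ is greedy in only boundedly many periods before the next experiment.

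Once $\act L$ is played greedily, it earns $2>q^{\act L}$ and remains the only greedy action until the next experiment. The same is true of $\act M$. Before $\act L$ is played, the column player plays $\act C$. Against it, $\act T$ earns $-1$, so $q^{\act T}$ falls below $q^{\act M}\ge0$ after boundedly many plays. Against $\act M$, the action $\act C$ earns $-1$, so $q^{\act C}$ falls below $q^{\act L}\ge0$ after boundedly many plays. This proves the claim.

\emph{Length of a good spell.} Call an experiment \emph{dangerous} if $\act B$ is played against $\act C$ or $\act R$. Only dangerous experiments can raise $Y_1$ or $Y_2$. A dangerous experiment either has two non-greedy actions or occurs while $\act C$ is greedy. By the claim and Assumption~\ref{ass:explore}, the next experiment is dangerous with probability at most $C_1\eps$, for some constant $C_1$. Also, for some $C_2>0$ and small $\eps$, it is $(\act B,\act L)$ with probability at least $C_2$, and it is $(\act T,\act R)$ or $(\act M,\act R)$ with probability at least $C_2$.

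Put $\xi=C_2/(2C_1\eps)$, which is at least $2$ for small $\eps$, and put $Z_i=\xi^{Y_i/(4\alpha)}$. A dangerous experiment multiplies $Z_i$ by at most $\xi$. An experiment in which the relevant action earns $-200$ leaves it at most $1+Z_i/2$. The expected change in $Z_i$ at the next experiment is therefore at most
\[
C_1\eps\xi Z_i+1-\tfrac12C_2Z_i=1.
\]
The spell ends only when $Z_1+Z_2\ge\xi^{1/(4\alpha)}$. By optional stopping and Markov's inequality, it ends within $G$ experiments with probability at most $(2+2G)\,\xi^{-1/(4\alpha)}$. So, with probability at least $1/2$, its length is at least a positive constant times $\eps^{-1/(4\alpha)}$.

\emph{Conclusion.} Since $\alpha\le1/30$,
\[
\frac1{4\alpha}-4k\ge\frac1{4\alpha}-\frac1{12\alpha}-4\ge1.
\]
By Lemma~\ref{lem:renewal} and its proof, bad periods and the starts of good spells both have frequency $O(\eps)$. Experiments have frequency $O(\eps)$ as well. By the claim, so do the periods of good spells in which $\act C$ is greedy. In all remaining periods, the profile played is $(\act T,\act L)$ or $(\act M,\act L)$. \qed

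\end{document}
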